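\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Trees}{\mathbf{S}_\bullet(\G)}
\newcommand{\Up}{\mathbf{U}}
\newcommand{\Vp}{\mathbf{V}}
\newcommand{\Dp}{\mathbf{D}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\La}{\mathtt{a}}
\newcommand{\Lb}{\mathtt{b}}
\newcommand{\Lc}{\mathtt{c}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\nfl}{\mathrm{nfl}}

\title[Diagonal duality through contractions]
{Diagonal duality of syntax trees through contractions}
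\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The syntax trees on a finite alphabet are the vertices of two graded graphs introduced
    by Giraudo, the prefix graph and the twisted prefix graph. He proved by structural
    induction that these graphs are $\phi$-diagonal dual, where $\phi$ counts the non-first
    leaves. We give a short direct proof: a contraction performed after a grafting either
    undoes it or commutes with it. The argument makes no use of the shape of the twisted
    prefix graph beyond the fact that its edges are contractions at prescribed positions.
    It therefore yields a diagonal dual of the prefix graph for every set of positions.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}
The identity
\begin{equation*}
    \Up^\star \Up - \Up \Up^\star = I,
\end{equation*}
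where $\Up$ adds a box to a Young diagram in all possible ways and $\Up^\star$ removes one,
is the starting point of Stanley's theory of differential posets~\cite{Sta88}. It comes from
a simple alternative. When a box is added and then a box is removed, either the two boxes
are the same, or the two moves can be made in the opposite order. In Fomin's theory of dual
graded graphs~\cite{Fom94}, the upward and downward moves are allowed to belong to two
different graphs. One of his examples pairs the lattice of binary trees with the bracket
tree.
\smallbreak

Giraudo~\cite{Gir21} extended this example to the elements of any finitely generated free
nonsymmetric operad, that is, to the planar rooted trees decorated by a finite alphabet
$\G$. He defined a prefix graph, with map $\Up$, and a twisted prefix graph, with map $\Vp$.
His main theorem~\cite[Theorem~2.3.1]{Gir21} states that, for every tree $\Tt$,
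\begin{equation*}
    (\Vp^\star \Up - \Up \Vp^\star)(\Tt) = (\# \G) \, \nfl(\Tt) \, \Tt,
\end{equation*}
where $\nfl(\Tt)$ counts the leaves reached from the root without ever taking a first edge.
His proof, the only one we know of, is a structural induction in three cases. It expands the
commutator over the subtrees of the root, cancels the cross terms, and compares what remains
with a recurrence for~$\nfl$.
\smallbreak

We show that this theorem, for every finite alphabet, comes from the same alternative as the
identity for Young diagrams. The map $\Up$ grafts a node and the map $\Vp^\star$ contracts
one. Contracting the node just grafted gives the right-hand side, and contracting any other
node commutes with the grafting. No induction on the commutator and no recurrence for $\nfl$
is needed. Moreover, the condition on first edges plays no role in the argument, so that any
other set of positions can be used instead.
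\smallbreak

The ingredients have the following origins. Contractions, and the expression of $\Vp^\star$
as a sum of contractions, are due to Giraudo~\cite[Proposition~2.2.1]{Gir21}, who uses them
to study the twisted prefix graph and its paths but not in his proof of duality. We prove
this expression again in a few lines, so that no result of~\cite{Gir21} is assumed. Matching
the terms in which two moves commute is a classical method. The closest instances we know
are Hoffman's proof for the growth and pruning of unordered rooted
trees~\cite[Proposition~2.2]{Hof03} and Lam's proof for a quantized pair of graphs on binary
trees~\cite{Lam10}, both concerning other operators. The commutation of rewriting steps that
do not overlap is also standard~\cite[Chapter~6]{BN98}. Our contribution is to apply this
method to Giraudo's graphs.
\smallbreak

The text has two sections. Section~\ref{sec:definitions} recalls the definitions needed to
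state the theorem. Section~\ref{sec:duality} proves it, illustrates the proof, and looks at
other sets of positions.

\subsubsection*{General notations and conventions}
We work over a field $\K$ of characteristic zero, and $\K \langle G \rangle$ is the vector
space with basis $G$. We write $[i, j]$ for the set of integers $n$ with $i \leq n \leq j$.
Words are finite sequences of positive integers, and $\epsilon$ is the empty one.

\section{Graded graphs and syntax trees} \label{sec:definitions}
This section only fixes the vocabulary, which is that of~\cite{Gir21}.

\subsection{Graded graphs and diagonal duality}
Let $G$ be a set whose elements have nonnegative integer ranks, with finitely many elements
of each rank. A \emph{graded graph} is a pair $(G, \Up)$ where $\Up$ is an endomorphism of
$\K \langle G \rangle$ raising the rank by $1$. There is an \emph{edge} from $x$ to $y$ if
$y$ appears in $\Up(x)$, and the graph is \emph{rooted} if some vertex has a path to every
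vertex. The \emph{adjoint} $\Up^\star$ is the transpose of $\Up$ in the basis $G$. A pair of
graded graphs $(G, \Up, \Vp)$ is \emph{$\phi$-diagonal dual} if
\begin{equation}
    \Vp^\star \Up - \Up \Vp^\star = \phi
\end{equation}
and $\phi$ is diagonal in the basis $G$.

\subsection{Graded graphs of syntax trees}
From now on, $\G$ is a finite \emph{alphabet}: a finite set of \emph{letters}, each letter
$\La$ having an \emph{arity} $|\La| \geq 1$.

\subsubsection{Syntax trees}
A \emph{tree} is either the leaf $\bot$ or an expression $\Lb(\Ts_1, \dots, \Ts_k)$, where
$\Lb$ is a letter of arity $k$ and $\Ts_1, \dots, \Ts_k$ are trees. This notation is
extended multilinearly, and $\Lb(\bot, \dots, \bot)$ is shortened to $\Lb$. The set of all
trees, ranked by their number of internal nodes, is denoted by $\Trees$.

Nodes are named by words: the root is $\epsilon$, and the children of an internal node $u$
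of arity $k$ are $u1, \dots, uk$. We write $\Tt(u)$ for the subtree of $\Tt$ rooted at $u$,
and $\Lv(\Tt)$ for the set of leaves of $\Tt$. Let $N$ be the set of all words with no
occurrence of $1$. The leaves belonging to $N$ are \emph{non-first}, and their number is
\begin{equation}
    \nfl(\Tt) := \# (\Lv(\Tt) \cap N).
\end{equation}

\subsubsection{Prefix and twisted prefix graphs}
For $\ell \in \Lv(\Tt)$ and $\La \in \G$, the \emph{grafting} $\Tt \circ^\ell \La$ is
obtained from $\Tt$ by replacing the leaf $\ell$ by $\La(\bot, \dots, \bot)$. The
\emph{prefix graph} $(\Trees, \Up)$ is given by
\begin{equation}
    \Up(\Tt) := \sum_{\ell \in \Lv(\Tt)} \; \sum_{\La \in \G} \Tt \circ^\ell \La.
\end{equation}
The \emph{twisted prefix graph} $(\Trees, \Vp)$ is given through its adjoint, by the
recurrence
\begin{subequations}
\begin{align}
    \Vp^\star(\bot) & := 0, \label{equ:V1} \\
    \Vp^\star(\Lb(\Ts, \bot, \dots, \bot)) & := \Ts, \label{equ:V2} \\
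    \Vp^\star(\Lb(\Ts_1, \dots, \Ts_k))
    & := \sum_{j \in [2, k]} \Lb(\Ts_1, \dots, \Vp^\star(\Ts_j), \dots, \Ts_k),
    \label{equ:V3}
\end{align}
\end{subequations}
where~\eqref{equ:V3} applies when $\Ts_2, \dots, \Ts_k$ are not all equal to $\bot$.

\section{Contractions and diagonal duality} \label{sec:duality}
We write $\Vp^\star$ as a sum of contractions, and then compare the two orders in which a
grafting and a contraction can be made.

\subsection{Contractions}
An internal node $u$ of $\Tt$, of arity $k$, is \emph{contractible} if its children
$u2, \dots, uk$ are leaves, that is, if $\Tt(u) = \Lb(\Ts, \bot, \dots, \bot)$. The
\emph{contraction} $\con_u(\Tt)$ is then obtained by replacing $\Tt(u)$ by $\Ts$. It erases
the leaves $u2, \dots, uk$. The other leaves of $\Tt$ \emph{survive} and become the leaves
of $\con_u(\Tt)$: a leaf $u1v$ is renamed $uv$, and a leaf outside $\Tt(u)$ keeps its name.
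For any set $X$ of words, let $\Dp_X$ be the linear map defined by
\begin{equation}
    \Dp_X(\Tt) := \sum_{\substack{u \in X \\ u \text{ contractible in } \Tt}} \con_u(\Tt).
\end{equation}

\begin{Lemma} \label{lem:unfolding}
    One has $\Vp^\star = \Dp_N$.
\end{Lemma}
\begin{proof}
    The map $\Dp_N$ obeys the recurrence defining $\Vp^\star$. For~\eqref{equ:V1}, the leaf
    has no internal node. For~\eqref{equ:V2}, the root is contractible and is the only
    internal node in $N$. For~\eqref{equ:V3}, the root is not contractible, so the
    contractible nodes in $N$ are the words $jv$ with $j \geq 2$ and $v \in N$ contractible
    in $\Ts_j$, and to contract $jv$ is to contract $v$ inside $\Ts_j$.
\end{proof}

Each $\Dp_X$ lowers the rank by $1$, so it is the adjoint of the map $\Vp_X$ of a graded
graph on $\Trees$. The lemma says that $\Vp = \Vp_N$.

\subsection{Diagonal duality}
The whole argument is contained in the next statement.

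\begin{Proposition} \label{prop:commutation}
    For any set $X$ of words and any tree $\Tt$,
    \begin{equation} \label{equ:commutation}
        \Dp_X \Up(\Tt) = (\# \G) \, \# (\Lv(\Tt) \cap X) \, \Tt + \Up \Dp_X(\Tt).
    \end{equation}
\end{Proposition}
\begin{proof}
    The left-hand side is the sum of the trees $\con_u(\Tt \circ^\ell \La)$, where
    $\ell \in \Lv(\Tt)$, $\La \in \G$, and $u \in X$ is contractible in
    $\Tt \circ^\ell \La$. The node $u$ is either the new internal node $\ell$ or an
    internal node of $\Tt$.
    \smallbreak

    The new node is always contractible, and its contraction restores $\Tt$. Hence the
    terms with $u = \ell$ add up to $(\# \G) \, \# (\Lv(\Tt) \cap X) \, \Tt$.
    \smallbreak

    An internal node $u$ of $\Tt$, of arity $k$, is contractible in $\Tt \circ^\ell \La$ if
    and only if it is contractible in $\Tt$ and $\ell$ is none of $u2, \dots, uk$. This
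    last condition says that $\ell$ survives as a leaf $\ell'$ of $\con_u(\Tt)$. The
    grafting then takes place inside $\Tt(u1)$ or outside $\Tt(u)$, and the contraction
    keeps both of these parts intact, so that
    \begin{equation}
        \con_u(\Tt \circ^\ell \La) = \con_u(\Tt) \circ^{\ell'} \La.
    \end{equation}
    For a fixed $u \in X$ contractible in $\Tt$, the leaf $\ell'$ runs exactly once through
    $\Lv(\con_u(\Tt))$, so these terms add up to $\Up(\con_u(\Tt))$. Summing over $u$ gives
    $\Up \Dp_X(\Tt)$.
\end{proof}

\begin{Theorem}[Giraudo] \label{thm:duality}
    Let $\G$ be any finite alphabet. The prefix graph and the twisted prefix graph form a
    $\phi$-diagonal dual pair $(\Trees, \Up, \Vp)$, where
    \begin{equation}
        \phi(\Tt) = (\# \G) \, \nfl(\Tt) \, \Tt
    \end{equation}
    for every tree $\Tt$.
\end{Theorem}
\begin{proof}
    Take $X = N$ in Proposition~\ref{prop:commutation} and apply Lemma~\ref{lem:unfolding}.
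\end{proof}

\subsection{Examples}
The proof is now complete. We follow it on one tree, and then let $X$ vary.

\subsubsection{The matching on a tree}
Let $\Lb$ and $\Lc$ be letters of arities $2$ and $3$, and let
\begin{equation}
    \Tt := \Lc(\bot, \Lb, \bot) =
    \begin{tikzpicture}[baseline=(current bounding box.center),scale=.42,
        every node/.style={font=\scriptsize,inner sep=1.5pt}]
        \node(c)at(0,0){$\Lc$};
        \node(b)at(0,-1.3){$\Lb$};
        \draw(0,.9)--(c);
        \draw(c)--(-1.3,-1.3);
        \draw(c)--(b);
        \draw(c)--(1.3,-1.3);
        \draw(b)--(-.7,-2.4);
        \draw(b)--(.7,-2.4);
    \end{tikzpicture}\,.
\end{equation}
The only contractible node of $\Tt$ is $2$, so $\Vp^\star(\Tt) = \Lc$. The non-first leaves
are $22$ and $3$. For each letter $\La$, the terms of $\Vp^\star(\Tt \circ^\ell \La)$ are
the following.
\begin{center}
    \renewcommand{\arraystretch}{1.2}
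    \begin{tabular}{c|c|c|c}
        $\ell$ & $\Tt \circ^\ell \La$ & $u = \ell$ & $u = 2$ \\ \hline
        $1$ & $\Lc(\La, \Lb, \bot)$ & & $\Lc(\La, \bot, \bot)$ \\
        $21$ & $\Lc(\bot, \Lb(\La, \bot), \bot)$ & & $\Lc(\bot, \La, \bot)$ \\
        $22$ & $\Lc(\bot, \Lb(\bot, \La), \bot)$ & $\Tt$ & \\
        $3$ & $\Lc(\bot, \Lb, \La)$ & $\Tt$ & $\Lc(\bot, \bot, \La)$
    \end{tabular}
\end{center}
Summed over $\La$, the third column gives $2 (\# \G) \, \Tt$ and the fourth gives
$\Up(\Lc)$.

\subsubsection{Other sets of positions}
By Proposition~\ref{prop:commutation}, the pair $(\Trees, \Up, \Vp_X)$ is diagonal dual for
every $X$. For instance, if $X$ is the set of all words, the eigenvalue of a tree is $\# \G$
times its number of leaves. If $X = \{\epsilon, 1, 11, \dots\}$, each tree has exactly one
leaf in $X$, and we obtain Fomin's relation $\Vp_X^\star \Up - \Up \Vp_X^\star = r I$ with
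$r = \# \G$. The choice $X = N$ is singled out by another property: it gives the smallest
rooted graph of the family.

\begin{Proposition}
    Let $\G$ be a nonempty finite alphabet whose greatest arity is $m$. The graph
    $(\Trees, \Vp_X)$ is rooted if and only if $X$ contains all the words on $[2, m]$,
    including~$\epsilon$.
\end{Proposition}
\begin{proof}
    Since $\bot$ is the only tree of rank $0$, the graph is rooted if and only if every
    other tree has an incoming edge, that is, a contractible node in $X$. In such a tree, a
    longest internal node in $N$ is contractible and is a word on $[2, m]$. Thus the
    condition is sufficient. Conversely, let $u$ be a word on $[2, m]$. Consider the tree
    whose internal nodes are the prefixes of $u$, all decorated by a letter of arity $m$.
    Its only contractible node is $u$, so the condition is necessary.
\end{proof}

\section*{Perspectives and open questions}
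We mention two directions.
\smallbreak

Giraudo also associates a pair of graded graphs with each homogeneous and finitely generated
operad, and asks when this pair is diagonal dual~\cite{Gir21}. Our argument concerns free
operads, where each element is a single tree, and does not settle this question. One may ask
for which presentations the matching of Proposition~\ref{prop:commutation} passes to the
quotient.
\smallbreak

Besides, this matching is an explicit bijection between paths of length two. In Fomin's
setting, such bijections are the local rules from which analogs of the Robinson--Schensted
correspondence are built~\cite{Fom95}. It would be interesting to see what they produce for
the twisted prefix graph, where the eigenvalue of $\phi$ depends in general on the shape of
the tree and not only on its rank.

\end{document}
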